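\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\operatorname{St}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fst}{\operatorname{first}}
\newcommand{\lst}{\operatorname{last}}

\begin{document}
\title[Pairings for the elliptic $GL(n)$ quantum group]
{Pairings of matrix elements for the elliptic $GL(n)$ dynamical quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
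The cobraiding of the elliptic $GL(n)$ dynamical quantum group is evaluated on the Gelfand--Tsetlin matrix elements of the irreducible corepresentations attached to any two skew Young diagrams. For two symmetric powers the result is one $(n-1)$-fold elliptic hypergeometric series of type $A$. In general it is an explicit multiple series in which the number of summation variables depends only on $n$ and on the number of rows of the diagrams.
\end{abstract}
\maketitle

\section{Introduction}

Felder's elliptic quantum group \cite{Fel} is built from an elliptic solution of the quantum dynamical Yang--Baxter equation. In the language of Etingof and Varchenko \cite{EV} it is an $\h$-bialgebroid, and it carries a pairing with itself, the cobraiding of Rosengren \cite{R04}. The values of this pairing on the matrix elements of two corepresentations form the $R$-matrix for that pair. Koelink and van Norden \cite[\S5.1]{KvN} computed these values for the symmetric powers of the two-dimensional corepresentation of the elliptic $U(2)$ quantum group. They found a terminating ${}_{12}V_{11}$-series, the elliptic $6j$-symbol of Date et al.\ \cite{DJKMO} and Frenkel and Turaev \cite{FT}.

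Rosengren \cite{R11} extended that result to tensor products of two-dimensional corepresentations with arbitrary spectral parameters. Series on root systems appear in his work, but the quantum group still has rank one. In higher rank the algebra and its cobraiding were constructed by Hartwig \cite{Har}, and the corresponding fused face weights were defined by Jimbo, Kuniba, Miwa and Okado \cite{JKMO}. For two symmetric powers, Kuniba \cite{Kun} proved that these weights factorise at one special value of the spectral parameter. A formula for all values was obtained by Bosnjak and Mangazeev \cite{BM} in the trigonometric, non-dynamical limit. Bazhanov and Sergeev \cite{BS} studied related elliptic weights with continuous spins. Gelfand--Tsetlin bases for the elliptic quantum group were constructed by Konno and Motegi \cite{KM}, who also express certain partition functions through elliptic weight functions. For $n\geq3$ and a general spectral parameter, we know of no evaluation of the pairing of two higher corepresentations as an elliptic hypergeometric series.

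We give such an evaluation in every rank and for all diagrams. Theorem \ref{thm:sym} treats two symmetric powers and gives an $(n-1)$-fold series, which for $n=2$ is a ${}_{12}V_{11}$. The main result, Theorem \ref{thm:main}, treats two arbitrary skew Young diagrams, and more generally disjoint unions of such diagrams in general position. If there are $m$ rows in total, the pairing is a series with $(m-1)(n-1)(2n-1)$ summation variables, however many boxes the rows contain. Its terms are explicit quotients of elliptic shifted factorials. This family of corepresentations is the elliptic counterpart of the tame Yangian modules of Nazarov and Tarasov \cite{NT}, and its members are irreducible by Theorem \ref{thm:irr}. We do not treat irreducible corepresentations outside the family, and we do not claim that the number of summations is minimal.

The method is to describe a corepresentation by a linear system in which the spectral and the dynamical parameters play the same role. Exchanging the two roles reduces the general pairing to the weights for symmetric powers of a second face model, with $m$ rows instead of $n$. This exchange is a form of Howe duality. It is known for elliptic stable envelopes as mirror symmetry, see Rim\'anyi and Weber \cite{RW} and Botta and Rim\'anyi \cite{BR}, from which we take the idea of comparing two recursions. The use of skew diagrams goes back to Cherednik \cite{Che}. For symmetric powers we use interpolation of theta functions, as Rosengren \cite{R07} did in rank one, together with the product kernel used by Ito and Noumi \cite{IN}. All statements of this kind that we need are proved below.

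The paper is arranged as follows. Section \ref{sec:prel} introduces the quantum group and the action of its $R$-matrix on tableaux. In section \ref{sec:corep} we construct the corepresentations and their bases. The pairing is computed for symmetric powers in section \ref{sec:sym} and in general in section \ref{sec:main}. Irreducibility is proved in section \ref{sec:irr}.

\section{Preliminaries}\label{sec:prel}

For $\h$-bialgebroids, their corepresentations and cobraidings we follow \cite{KvN}. In \S\ref{ssec:qg} we fix the example, and in \S\ref{ssec:shapes} we rewrite its $R$-matrix in terms of tableaux.

\subsection{The elliptic $GL(n)$ dynamical quantum group}\label{ssec:qg}

Let $0<p,q<1$ with $q^{2k}\notin p^\Z$ for $k\geq1$, and put
\[
[x]=q^{-x}\theta(q^{2x}),\qquad \theta(z)=\prod_{j\geq0}(1-p^jz)(1-p^{j+1}/z).
\]
The function $[x]$ is odd and entire. Its zeros are simple and form a lattice $\Lambda$ with $\Lambda\cap\Z=\{0\}$. For $k\in\N=\{0,1,\dots\}$ we write
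\[
[x]_k=[x][x+1]\cdots[x+k-1],\qquad [x]_{-k}=1/[x-k]_k .
\]
For $x\in\C^m$ we put $|x|=\sum_kx_k$ and $\Delta(x)=\prod_{k<l}[x_k-x_l]$. The unit vectors are denoted by $e_k$.

The multipliers of $f(z)=\prod_{l=1}^m[z-\eta_l]$ under translation by $\Lambda$ depend only on $m$ and $|\eta|$. If $|\eta|=|b|+u$, the classical interpolation formula for theta functions reads
\begin{equation}\label{eq:interp}
f(z)=\sum_{j=1}^m f(b_j)\,\frac{[u+b_j-z]}{[u]}\prod_{k\neq j}\frac{[b_k-z]}{[b_k-b_j]}.
\end{equation}

Let $\h^*=\C^n$ and $\lambda_{ij}=\lambda_i-\lambda_j$. The non-zero entries of Felder's $R$-matrix $R(\lambda,u)$ are $R^{ii}_{ii}=1$ and
\[
R^{ij}_{ij}=\frac{[u][\lambda_{ij}+1]}{[u+1][\lambda_{ij}]},\qquad
R^{ji}_{ij}=\frac{[1][\lambda_{ij}-u]}{[u+1][\lambda_{ij}]},\qquad i\neq j.
\]
It satisfies the quantum dynamical Yang--Baxter equation and the unitarity relation $R(\lambda,u)R^{21}(\lambda,-u)=1$, see \cite{Fel}, \cite[Prop.~2.1]{Har}. For $n=2$, $z=q^{2u}$ and $\lambda_{12}=\lambda+1$ it is the $R$-matrix of \cite{KvN}.

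Put $\hat R=[u+1]R$. Let $\E$ be the $\h$-bialgebroid with generators $L_{ij}(u)$ of bidegree $(e_i,e_j)$, comultiplication $L_{ij}(u)\mapsto\sum_kL_{ik}(u)\otimes L_{kj}(u)$, and relations
\[
\sum_{x,y}\mu_l\bigl(\hat R^{xy}_{ik}(\cdot,u-v)\bigr)L_{xj}(u)L_{yl}(v)
=\sum_{x,y}\mu_r\bigl(\hat R^{jl}_{xy}(\cdot,u-v)\bigr)L_{ky}(v)L_{ix}(u).
\]
Using $\hat R$ includes the residual relations of \cite{Har}. The cobraiding is determined by
\[
\langle L_{ij}(u),L_{kl}(v)\rangle=R^{jl}_{ik}(\lambda,u-v)\,T_{-e_i-e_k},
\]
where $T_\alpha$ is the shift $\lambda\mapsto\lambda+\alpha$. Replacing $R$ by $\hat R$ here removes the poles in $u-v$ and only multiplies pairings by scalars. We keep the normalisation of \cite{KvN}, and regard pairings as meromorphic functions of the spectral parameters.

\subsection{Shapes and tableaux}\label{ssec:shapes}

\begin{defn}
Let $x,y\in\C^m$ with $x-y\in\N^m$. Two indices $k,l$ are \emph{linked} if $y_k-y_l\in\Z+\Lambda$. We call $x/y$ a \emph{shape} if $y_k-y_l$ and $x_k-x_l$ are positive integers for all linked $k<l$. Its $k$-th row consists of boxes with \emph{contents} $y_k,y_k+1,\dots,x_k-1$. The shape is a \emph{horizontal strip} if moreover $y_k-x_l>0$ for all linked $k<l$.
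\end{defn}

A skew Young diagram $\nu/\nu'$ with spectral parameter $v$ gives the shape with $x_k=v+\nu_k-k+1$ and $y_k=v+\nu'_k-k+1$. Every shape is a disjoint union of such diagrams, with spectral parameters distinct modulo $\Z+\Lambda$. A product over $s\in\kappa$ runs over the contents of the boxes of the shape $\kappa$.

A \emph{standard tableau} of $\kappa=x/y$ is an ordering of the boxes that increases along rows and columns. Equivalently, it is a path from $y$ to $x$ with steps $e_k$ along which $h_k-h_l>0$ for all linked $k<l$ and all vertices $h$. Let $\St(\kappa)$ be the set of standard tableaux. For $\tau\in\St(\kappa)$, let $\delta_k(\tau)$ be the content of the $k$-th box minus that of the $(k+1)$-th, and let $s_k\tau$ be the ordering with these two boxes interchanged. We use three elementary facts.
\begin{itemize}
\item Any two or three consecutive boxes have contents distinct modulo $\Lambda$, since two boxes on one diagonal have at least two boxes between them.
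\item The ordering $s_k\tau$ is non-standard exactly if $\delta_k(\tau)=-1$ (same row) or $\delta_k(\tau)=1$ (same column).
\item Any two standard tableaux are connected by moves $s_k$ within $\St(\kappa)$.
\end{itemize}

Functions on $\St(\kappa)$ are extended by zero to non-standard orderings. With $\delta=\delta_k(\tau)$, define
\begin{equation}\label{eq:B}
(\hat B_k(u)G)(\tau)=\frac{[1][\delta-u]}{[\delta]}\,G(\tau)+\frac{[u][\delta+1]}{[\delta]}\,G(s_k\tau),
\qquad B_k(u)=\frac{\hat B_k(u)}{[u+1]}.
\end{equation}
We call the second term the \emph{exchange term}. Note that $B_k$ changes only the $k$-th vertex of a path.

\begin{lemma}\label{lem:braid}
For every shape, $B_k(u)B_k(-u)=1$ and
\[
B_{k+1}(u)B_k(u+v)B_{k+1}(v)=B_k(v)B_{k+1}(u+v)B_k(u).
\]
Moreover, $B_k$ and $B_l$ commute for $|k-l|\geq2$.
\end{lemma}

\begin{proof}
The last claim is clear. For the braid relation, fix a standard tableau and three consecutive boxes, and first let \eqref{eq:B} act on all six orderings of these boxes. The relation is then the dynamical Yang--Baxter equation for $n=3$ in weight $e_1+e_2+e_3$, with $-\lambda$ the vector of contents. All entries are regular there, because the contents are distinct.

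The standard orderings are those in which each pair of boxes with contents $s,s+1$ has the same relative order as in the given tableau. The exchange term vanishes for $\delta=-1$, so the order of such a pair can be changed in one direction only. Hence a matrix entry of a product of the $B_k$ between two standard orderings involves only standard intermediate orderings, and the relation restricts to $\St(\kappa)$. Unitarity restricts in the same way.
\end{proof}

Attach spectral parameters $u_1,u_2,\dots$ to the positions, and let $w$ be a permutation. Along a reduced word for $w$, apply at each step $B_k$ with argument the $k$-th parameter minus the $(k+1)$-th, and then interchange these two parameters. By Lemma \ref{lem:braid} the product $B_w$ depends only on $w$. If $u_{l+1}=u_l+1$ and $w$ carries the positions $l,l+1$ to $k,k+1$, then
\begin{equation}\label{eq:slide}
\hat B_k(-1)B_w=B_w'\hat B_l(-1),
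\end{equation}
where $B_w'$ has $u_l$ and $u_{l+1}$ interchanged.

A function is \emph{symmetric} on a block of consecutive positions if it is annihilated by $\hat B_k(-1)$ whenever $k$ and $k+1$ lie in the block.

\begin{lemma}\label{lem:symm}
A function is symmetric on a block if and only if it depends on the part of the path in that block only through its endpoints $h,h'$, and vanishes unless $h'/h$ is a horizontal strip.
\end{lemma}

\begin{proof}
The condition reads $[\delta_k(\tau)+1]\bigl(G(\tau)-G(s_k\tau)\bigr)=0$. It says that $G(\tau)=G(s_k\tau)$ when both are standard, and that $G(\tau)=0$ when the two boxes lie in one column. If $h'/h$ is not a horizontal strip, some standard tableau has two boxes of one column in consecutive positions. Now use that $\St(h'/h)$ is connected.
\end{proof}

We now return to $\E$. Put $a=-\lambda$ and take $a$ generic. Words $I$ in $1,\dots,n$ of weight $\alpha$ are then the standard tableaux of $(a+\alpha)/a$, a shape without linked rows. The products
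\[
L_{IJ}(\mathbf u)=L_{i_1j_1}(u_1)\cdots L_{i_Nj_N}(u_N)
\]
are the matrix elements of a right corepresentation $V(\mathbf u)$, whose vectors are functions on words with values meromorphic in $a$. The relations of $\E$ say that $\hat B_k(u_k-u_{k+1})$ is an intertwiner $V(\mathbf u)\to V(s_k\mathbf u)$. The product rules for a cobraiding give, see \cite[\S2.7]{R11},
\begin{equation}\label{eq:words}
\langle L_{IJ}(\mathbf u),L_{I'J'}(\mathbf v)\rangle=\mathbf B(I'I,JJ')\,T_{-\wt I-\wt I'}.
\end{equation}
Here $\mathbf B=B_w$ for the permutation taking the parameters $(\mathbf u,\mathbf v)$ to $(\mathbf v,\mathbf u)$, and $\mathbf B(I'I,JJ')$ is its entry with row $I'I$ and column $JJ'$.

\section{Corepresentations and Gelfand--Tsetlin bases}\label{sec:corep}

In this section we attach a corepresentation of $\E$ to every shape. The defining equations are symmetric in two shapes, and this symmetry provides the basis.

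\begin{defn}
Let $\xi$ and $\kappa$ be shapes with the same number of boxes. Then $H(\xi,\kappa)$ is the space of functions $F$ on $\St(\xi)\times\St(\kappa)$ such that, for all $\sigma,\tau,k$,
\begin{equation}\label{eq:H}
\frac{[\delta+1]}{[\delta]}F(\sigma,s_k\tau)-\frac{[\delta'+1]}{[\delta']}F(s_k\sigma,\tau)
=\frac{[1][\delta'-\delta]}{[\delta][\delta']}F(\sigma,\tau),
\end{equation}
where $\delta=\delta_k(\tau)$ and $\delta'=\delta_k(\sigma)$.
\end{defn}

By \eqref{eq:B}, the system \eqref{eq:H} is equivalent to each of
\begin{align}
\hat B_k(\delta_k(\sigma))\,F(\sigma,\cdot)&=[\delta_k(\sigma)+1]\,F(s_k\sigma,\cdot),\label{eq:H1}\\
\hat B_k(\delta_k(\tau))\,F(\cdot,\tau)&=[\delta_k(\tau)+1]\,F(\cdot,s_k\tau).\label{eq:H2}
\end{align}

Let $V_\xi$ be the $\h$-space whose component of weight $\alpha$ consists of the elements of $H(\xi,(a+\alpha)/a)$ depending meromorphically on $a=-\lambda\in\C^n$. Write $\mathbf u_\sigma$ for the sequence of contents of $\sigma$. By \eqref{eq:H1}, $V_\xi$ is the kernel of an intertwiner defined on $\bigoplus_{\sigma\in\St(\xi)}V(\mathbf u_\sigma)$. Hence it is a corepresentation.

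A \emph{semistandard tableau} of $\xi=x/y$ with entries at most $n$ is a chain $P=(P^0,\dots,P^n)$ from $y$ to $x$ in which each $P^i/P^{i-1}$ is a horizontal strip. The boxes of this strip have entry $i$, and their number is the $i$-th coordinate of $\wt P$. Let $1_P$ be the indicator function of the standard tableaux passing through all the $P^i$, and let $\sigma_P$ be any one of them.

\begin{prop}\label{prop:GT}
Let $\kappa=(a+\alpha)/a$ have no linked rows, and let $\tau_0$ be its tableau that fills the rows one after the other. For each semistandard $P$ of weight $\alpha$ there is a unique $F_P\in H(\xi,\kappa)$ with $F_P(\cdot,\tau_0)=1_P$. These functions form a basis of $H(\xi,\kappa)$.
\end{prop}

\begin{proof}
Let $w$ take $\tau_0$ to $\tau\in\St(\kappa)$. A reduced word for $w$ interchanges only boxes from different rows. So $B_w$, formed with the contents of $\tau_0$ as spectral parameters and acting on functions on $\St(\xi)$, is regular. By \eqref{eq:H2}, every solution satisfies
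\begin{equation}\label{eq:extend}
F(\cdot,\tau)=B_wF(\cdot,\tau_0),
\end{equation}
and $F(\cdot,\tau_0)$ is symmetric on the blocks given by the rows of $\kappa$.

Conversely, take a function that is symmetric on these blocks and extend it by \eqref{eq:extend}. If $s_k\tau$ is standard, then \eqref{eq:H2} follows from Lemma \ref{lem:braid}. Otherwise the two boxes are neighbours in a row, hence consecutive in $\tau_0$, and \eqref{eq:H2} follows from \eqref{eq:slide}. By Lemma \ref{lem:symm}, the $1_P$ form a basis of the symmetric functions.
\end{proof}

We call $\{F_P\}$ the \emph{Gelfand--Tsetlin basis} of $V_\xi$. The coefficient of $F_P$ in $F$ is $F(\sigma_P,\tau_0)$. So the matrix elements of $V_\xi$ are
\begin{equation}\label{eq:t}
t^\xi_{P'P}=\sum_J\mu_r\bigl(F_P(\sigma_{P'},J)\bigr)\,L_{IJ}(\mathbf u_{\sigma_{P'}}),
\end{equation}
where $I$ is the weakly increasing word of weight $\wt P'$.

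If $\xi$ is a single row, then $P$ is determined by its weight, $F_P=1$, and $V_\xi$ is a symmetric power. For $n=2$ these are the matrix elements $t^N_{kj}(z)$ of \cite[\S5.1]{KvN}.

Two shapes $\xi,\zeta$ are \emph{in general position} if no row of $\xi$ is linked to a row of $\zeta$. This excludes only countably many values of the relative spectral parameter. Their union $\zeta\sqcup\xi$ is then a shape, in which we list the rows of $\zeta$ first. A standard tableau of the union is \emph{$\xi$-first} if all boxes of $\xi$ precede those of $\zeta$.

The pairing $\langle t^\xi_{P'P},t^\zeta_{Q'Q}\rangle$ vanishes unless $\wt P+\wt Q=\wt P'+\wt Q'$. When this holds, we put
\begin{equation}\label{eq:abcd}
a=-\lambda,\qquad b=a+\wt P,\qquad c=b+\wt Q,\qquad d=a+\wt Q'.
\end{equation}

\begin{lemma}\label{lem:union}
Let $\xi,\zeta$ be in general position. Restriction to the $\xi$-first tableaux is an isomorphism
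\[
H(\zeta\sqcup\xi,c/a)\to\bigoplus_hH(\xi,h/a)\otimes H(\zeta,c/h),
\]
and likewise with $\xi$ and $\zeta$ interchanged. If $F$ restricts to $F_P\otimes F_Q$, then
\[
\langle t^\xi_{P'P},t^\zeta_{Q'Q}\rangle=F(\sigma_{Q'}\sigma_{P'},\tau_d)\,T_{a-c},
\]
where $\tau_d$ fills first the rows of $d/a$ and then those of $c/d$.
\end{lemma}

\begin{proof}
By \eqref{eq:H1}, $F$ is determined by any one $F(\sigma,\cdot)$, so restriction is injective. The dimensions agree by Proposition \ref{prop:GT}. Also by \eqref{eq:H1},
\[
F(\sigma_{Q'}\sigma_{P'},\cdot)=\mathbf B\,F(\sigma_{P'}\sigma_{Q'},\cdot).
\]
Now compare with \eqref{eq:words} and \eqref{eq:t}. The rules for moving moment maps out of a pairing evaluate $F_P$ at the starting point $a$ and $F_Q$ at the starting point $b$, as required.
\end{proof}

\section{The pairing for symmetric powers}\label{sec:sym}

We compute the weight for the crossing of two horizontal strips. The pairing of symmetric powers needs only the case without linked rows, but in section \ref{sec:main} we need linked rows as well.

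Let $a,b,c,d\in\C^m$. Assume that $b/a$ and $c/d$ are horizontal strips with $M$ boxes, and that $c/b$ and $d/a$ are horizontal strips with $N$ boxes. Take the spectral parameters
\[
(u,u+1,\dots,u+M-1;\ 0,1,\dots,N-1),
\]
and let $\mathbf B$ interchange the two blocks. Apply $\mathbf B$ to the indicator function of the tableaux of $c/a$ passing through $b$. By \eqref{eq:slide} the result is symmetric on both new blocks. It therefore has one value on all tableaux passing through $d$, and we call this value $\W(a,b,c,d\,|\,u)$.

\begin{thm}\label{thm:sym}
We have
\begin{equation}\label{eq:W}
\begin{split}
\W(a,b,c,d\,|\,u)={}&(-1)^{\binom m2+(m-1)N}\frac{[u-N]_{N+1}}{[u+M-N+1]_N}\,\Delta(b)
\prod_{k,l=1}^m[b_k-a_l+1]_{c_k-b_k-d_l+a_l}\\
&\times\sum_\eta\Delta(\eta)\prod_{k,l=1}^m\frac{[\eta_l-d_k+1]_{d_k-a_k}}{[\eta_l-c_k]^\circ_{c_k-b_k+1}}.
\end{split}
\end{equation}
The sum is over $\eta_l\in\{b_l,b_l+1,\dots,c_l\}$ for $l<m$, with $\eta_m$ determined by $|\eta|=|b|+u$. The symbol $\circ$ means that the factor $[0]$, which occurs for $k=l<m$, is omitted. At $u=N$ the weight does not depend on $d$ and equals
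\begin{equation}\label{eq:M}
\M(a,b,c)=\frac{[1]_N}{[M+1]_N}\prod_{k,l=1}^m\frac{[b_k-a_l+1]_{c_k-b_k}}{[b_k-b_l+1]_{c_k-b_k}}.
\end{equation}
In particular, let $\xi$ and $\zeta$ be single rows whose first contents are $v+u$ and $v$. Then, with $m=n$ and the notation \eqref{eq:abcd},
\[
\langle t^\xi_{P'P},t^\zeta_{Q'Q}\rangle=\W(a,b,c,d\,|\,u)\,T_{a-c}.
\]
\end{thm}

\begin{remark}
(i) Apart from the factor $\Delta(\eta)$, raising $\eta_l$ by one multiplies the summand by
\[
\prod_{k=1}^m\frac{[\eta_l-a_k+1][\eta_l-c_k]}{[\eta_l-d_k+1][\eta_l-b_k+1]}.
\]
Since $|a|+|c|=|b|+|d|$, this is a balanced elliptic hypergeometric series on $A_{m-1}$, of the type studied by Kajihara and Noumi \cite{KN}. For $m=2$ it is a terminating ${}_{12}V_{11}$. So it gives the result of \cite{KvN}, with a different choice of parameters in the series.

(ii) Without linked rows, $\W$ is invariant under renumbering the rows. Hence the $m$ choices of the distinguished index in \eqref{eq:W} give transformation formulas for the series.

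(iii) Without linked rows, the factorisation \eqref{eq:M} is due to Kuniba \cite{Kun}, in a different normalisation. Note that $\M(a,b,c)=0$ unless $c/a$ is a horizontal strip.
\end{remark}

The proof uses two lemmas. The first is the case $N=1$, which for the fused face model goes back to \cite{JKMO}.

\begin{lemma}\label{lem:one}
If $d=a+e_i$ and $c=b+e_j$, then $\W(a,b,c,d\,|\,u)$ equals
\[
w_{ij}(a,b;u)=\frac{[u+b_j-a_i]}{[u+M]}\,\frac{\prod_{k\neq i}[b_j+1-a_k]}{\prod_{k\neq j}[b_j+1-b_k]}.
\]
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. We have $\mathbf B=B_1(u)B_2(u+1)\cdots B_M(u+M-1)$. Evaluate at a tableau whose first two steps are $e_i,e_k$, where $k$ is any index with $c_k>d_k$. The remaining operators $B_2,\dots,B_M$ are covered by the induction hypothesis.

Let $i=j$. If $b_j>a_j$, take $k=j$. Then $B_1$ contributes $1$, and $w_{jj}(a+e_j,b;u+1)=w_{jj}(a,b;u)$. If $b_j=a_j$, then $k\neq j$ and only the exchange term contributes. It gives
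\[
\frac{[u][a_j-a_k+1]}{[u+1][a_j-a_k]}\,w_{jj}(a+e_k,b;u+1)=w_{jj}(a,b;u).
\]

Let $i\neq j$. Take $k=j$ and put $\rho=a_i-a_j$, $r=b_j-a_j$. Then
\[
\W=\frac{[1][\rho-u]}{[u+1][\rho]}\,w_{jj}(a+e_i,b;u+1)+\frac{[u][\rho+1]}{[u+1][\rho]}\,w_{ij}(a+e_j,b;u+1).
\]
If $r=0$ the second term is absent, and its formula vanishes as well. After cancelling common factors, the claim becomes
\begin{multline*}
[1][\rho-u][u+1+r][r-\rho]+[u][\rho+1][u+1+r-\rho][r]\\
=[u+1][\rho][u+r-\rho][r+1].
\end{multline*}
As functions of $u$, the three terms are theta functions of order two with the same multipliers. The identity holds at $u=0$ and $u=-1$. So it holds for generic $\rho,r$ by interpolation, and in general by continuity.
\end{proof}

The second lemma is a matrix inversion; see \cite{RS} for related inversions. Put $\phi_\kappa(z)=\prod_{s\in\kappa}[z-s]$ and
\[
Z_k=\{b_k,b_k+1,\dots,c_k\},\qquad \Pi(z)=\prod_{k=1}^m\prod_{t\in Z_k}[z-t].
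\]
For a function $\phi$, let
\[
\Sigma(\phi)=\sum_\eta\Delta(\eta)\prod_{l=1}^m\frac{\phi(\eta_l)}{\Pi^\circ(\eta_l)},
\]
with $\eta$ and $\circ$ as in Theorem \ref{thm:sym}. The sum in \eqref{eq:W} is $\Sigma(\phi_{d/a})$.

\begin{lemma}\label{lem:inv}
Let $b$ be generic, and let $c,c'\in b+\N^m$ with $|c-b|=|c'-b|=N$. Then
\[
\Sigma(\phi_{c'/b})=\delta_{c,c'}\,\frac{(-1)^{\binom m2}}{[u-N]\,\Delta(c)}.
\]
\end{lemma}

\begin{proof}
If $c'=c$, then $\phi_{c/b}(z)/\Pi(z)=1/\prod_k[z-c_k]$. Only the term $\eta=c+(u-N)e_m$ is non-zero, and it has the stated value.

If $c'\neq c$, then $c'_k>c_k$ for some $k$, so $\phi=\phi_{c'/b}$ vanishes on $Z_k$. For $k<m$ every term is zero. Assume $k=m$, and regard $\Sigma(\phi)$ as a function of $u$.

Each term is a constant times a quotient of $N+m-1$ factors $[u-\alpha]$ by $N+m$ factors $[u-\beta]$. The number
\[
u_1=\sum\beta-\sum\alpha=\sum_l\sum_{t\in Z_l}t-\sum_{s\in c'/b}s-|b|
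\]
is the same for all terms. Hence $[u-u_1]\Sigma(\phi)$ is $\Lambda$-periodic.

Modulo $\Lambda$, the possible poles of $\Sigma(\phi)$ are simple and lie at points $u_0\in b_l-b_m+\Z$ with $l<m$. At such a point the singular terms are those with $\eta_m\in Z_l$. Up to a common constant, their residues are $\Delta(\eta)\prod_j\phi(\eta_j)/\Pi^\circ(\eta_j)$, where the vanishing factor is now omitted for $j=m$ as well. Interchanging $\eta_l$ and $\eta_m$ permutes these terms and changes the sign of the residue. So $\Sigma(\phi)$ is entire. Then $[u-u_1]\Sigma(\phi)$ is an entire elliptic function with a zero, and it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Fix a path $a=a^0,\dots,a^N=d$ with steps $a^{s+1}-a^s=e_{i_s}$. Move the first block past the $N$ later positions one at a time. By \eqref{eq:slide} the function stays symmetric on the moving block. So Lemmas \ref{lem:symm} and \ref{lem:one} give
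\begin{equation}\label{eq:stack}
\W=\sum\prod_{s=0}^{N-1}w_{i_sj_s}(a^s,b^s;u-s).
\end{equation}
The sum is over the paths $b=b^0,\dots,b^N=c$, with steps $e_{j_s}$, such that every $b^s/a^s$ is a horizontal strip.

Put
\[
\ell_{ij}(a,b;u)=\frac{[u+b_j-a_i]}{[u]}\prod_{k\neq j}\frac{[b_k-a_i]}{[b_k-b_j]},
\]
and let $\Gamma(a,b;d,c)$ be the double product in the first line of \eqref{eq:W}. It is finite and non-zero when $b/a$ and $c/d$ are horizontal strips. Indeed, for linked or equal $k,l$ the integers $b_k-a_l$ and $c_k-d_l$ are both non-negative or both negative. Also $\Gamma(a,b;d,c)\Gamma(d,c;d',c')=\Gamma(a,b;d',c')$, and
\[
\Gamma(a,b;a+e_i,b+e_j)=\frac{\prod_{l\neq i}[b_j+1-a_l]}{\prod_{k\neq j}[b_k-a_i]}.
\]
Consequently
\[
w_{ij}(a,b;u)=(-1)^{m-1}\frac{[u]}{[u+M]}\,\frac{\Delta(b)}{\Delta(b+e_j)}\,\Gamma(a,b;a+e_i,b+e_j)\,\ell_{ij}(a,b;u).
\]
The extra factors telescope in \eqref{eq:stack}, and we obtain
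\begin{equation}\label{eq:WJ}
\W=(-1)^{(m-1)N}\frac{[u-N+1]_N}{[u+M-N+1]_N}\,\frac{\Delta(b)}{\Delta(c)}\,\Gamma(a,b;d,c)\,J(c),
\end{equation}
where $J(c)=\sum\prod_s\ell_{i_sj_s}(a^s,b^s;u-s)$.

We claim that the sum $J(c)$ can be extended to all lattice paths from $b$ to $c$. Since $c/b$ is a horizontal strip, the points of $Z_1,\dots,Z_m$ are distinct modulo $\Lambda$, so all terms are finite. Consider a non-zero term. Then
\[
b^s_k\neq a^s_{i_s}\qquad\text{for all $s$ and all }k\neq j_s.
\]
This shows that $b^s-a^s\in\N^m$ implies $b^{s+1}-a^{s+1}\in\N^m$. It also shows, for linked $k<l$, that $a^{s+1}_k-b^{s+1}_l>0$ implies $a^s_k-b^s_l>0$. The first property holds at $s=0$ and the second at $s=N$. So every $b^s/a^s$ is a horizontal strip, and the claim follows.

The extended sum makes sense for independent $a$ and $b$, with the path $(a^s-a)$ and the vector $c-b$ fixed. Take $b$ generic, and let $f(z)=\prod_l[z-\eta_l]$ with $|\eta|=|b|+u$. Since $|b^s|+(u-s)=|\eta|$, formula \eqref{eq:interp} gives
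\[
f(a^s_i)=\sum_j\ell_{ij}(a^s,b^s;u-s)\,f(b^s_j).
\]
Applying this for $s=0,\dots,N-1$, we find
\begin{equation}\label{eq:kernel}
\prod_{l=1}^m\phi_{d/a}(\eta_l)=\sum_{c'\in b+\N^m,\ |c'-b|=N}J(c')\prod_{l=1}^m\phi_{c'/b}(\eta_l).
\end{equation}
Lemma \ref{lem:inv} now yields
\[
J(c)=(-1)^{\binom m2}[u-N]\,\Delta(c)\,\Sigma(\phi_{d/a}).
\]
For generic $u$, both sides are regular at every $b$ for which $c/b$ is a horizontal strip. So the identity holds for such $b$, and \eqref{eq:WJ} gives \eqref{eq:W}.

For $u=N$ we can take $\eta=c$ in \eqref{eq:kernel}. Only $c'=c$ contributes, so
\[
J(c)=\prod_{k,l}\frac{[c_k-d_l+1]_{d_l-a_l}}{[c_l-c_k+1]_{c_k-b_k}}.
\]
The numerator combines with $\Gamma(a,b;d,c)$ to give $\prod_{k,l}[b_k-a_l+1]_{c_k-b_k}$. Then \eqref{eq:M} follows from
\[
\prod_{k,l}\frac{[c_l-c_k+1]_{c_k-b_k}}{[b_k-b_l+1]_{c_k-b_k}}=(-1)^{(m-1)N}\frac{\Delta(b)}{\Delta(c)}.
\]
To see this identity, note that the factors with $k=l$ equal $1$, and that the factors $(k,l)$ and $(l,k)$ multiply to $(-1)^{c_k-b_k+c_l-b_l}[b_k-b_l]/[c_k-c_l]$.

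The last statement of the theorem follows from \eqref{eq:words} and \eqref{eq:t}, since $F_P=F_Q=1$.
\end{proof}

\section{The pairing for arbitrary shapes}\label{sec:main}

We now evaluate the pairing for any two shapes. The weights of section \ref{sec:sym} reappear with the roles of the parameters exchanged. Their corners are rows of Gelfand--Tsetlin patterns, and their spectral parameters are differences of dynamical variables.

Let $\xi=x/y$ and $\zeta=x'/y'$ be shapes in general position with $m$ rows in total. Let $P,P'$ be semistandard tableaux of $\xi$, and $Q,Q'$ of $\zeta$. Assume $\wt P+\wt Q=\wt P'+\wt Q'$, and define $a,b,c,d\in\C^n$ by \eqref{eq:abcd}.

We consider pairs of triangular arrays $X^{i,j},Y^{i,j}\in\C^m$, $0\leq i\leq j\leq n$, with boundary values
\begin{gather*}
X^{0,j}=(Q^j,y),\qquad X^{i,n}=(x',P^i),\qquad
Y^{0,j}=(Q'^{\,j},y),\qquad Y^{i,n}=(x',P'^{\,i}),\\
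X^{i,i}=Y^{i,i}.
\end{gather*}
The pair is \emph{admissible} if all the shapes
\[
X^{i,j}/X^{i,j-1},\qquad X^{i,j}/X^{i-1,j},\qquad Y^{i,j}/Y^{i,j-1},\qquad Y^{i,j}/Y^{i-1,j}
\]
are horizontal strips, with $c_j-b_j$, $b_i-a_i$, $d_j-a_j$ and $c_i-d_i$ boxes respectively. There are finitely many admissible pairs.

\begin{thm}\label{thm:main}
We have $\langle t^\xi_{P'P},t^\zeta_{Q'Q}\rangle=\mathcal R\,T_{a-c}$, where
\begin{equation}\label{eq:main}
\begin{split}
\mathcal R={}&\prod_{s\in\xi,\ t\in\zeta}\frac{[s-t]}{[s-t+1]}\ \prod_{s\in c/b,\ t\in b/a}\frac{[s-t+1]}{[s-t]}
\ \sum_{X,Y}\ \prod_{i=1}^n\M(X^{i-1,i-1},X^{i-1,i},X^{i,i})\\
&\times\prod_{1\leq i<j\leq n}\W(X^{i-1,j-1},X^{i-1,j},X^{i,j},X^{i,j-1}\,|\,b_j-a_i)\\
&\times\prod_{1\leq i<j\leq n}\W(Y^{i-1,j-1},Y^{i,j-1},Y^{i,j},Y^{i-1,j}\,|\,d_i-a_j).
\end{split}
\end{equation}
The sum is over admissible pairs, and $\W$ and $\M$ are given by \eqref{eq:W} and \eqref{eq:M}.
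\end{thm}

Before the proof we record the size of the formula and its symmetries. The arrays have $(n-1)^2$ free entries, each with $m$ coordinates of prescribed sum, and there are $n(n-1)$ factors $\W$. After inserting \eqref{eq:W}, we have a terminating series in $(m-1)(n-1)(2n-1)$ variables with completely factorised terms. For two partitions with at most $n$ parts this number is at most $(n-1)(2n-1)^2$. For $n=2$ and two single rows, each $\W$ in \eqref{eq:main} has only one non-zero term, so a single sum remains.

By Lemmas \ref{lem:braid} and \ref{lem:union}, the series $\mathcal R$ satisfy the quantum dynamical Yang--Baxter equation for any three shapes. They also satisfy the biorthogonality relation
\[
\sum_{P',Q'}\mathcal R(\zeta,\xi)^{Q'P'}_{Q''P''}\ \mathcal R(\xi,\zeta)^{PQ}_{P'Q'}=\delta_{P,P''}\,\delta_{Q,Q''},
\]
where $\mathcal R(\xi,\zeta)^{PQ}_{P'Q'}$ denotes \eqref{eq:main}.

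\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct an element $F\in H(\zeta\sqcup\xi,c/a)$, show that its $\xi$-first restriction is a multiple of $F_P\otimes F_Q$, and then evaluate it as in Lemma \ref{lem:union}. Throughout, $a$ is generic and the operators $B_k$ act on functions on $\St(\zeta\sqcup\xi)$.

\emph{Step 1: construction of $F$.} Let $\kappa_\epsilon$ be the shape with $2n$ rows consisting of $c/b$, with all contents shifted by $\epsilon$, followed by $b/a$. For generic $\epsilon$ it has no linked rows. Let $\bar\tau$ fill its rows in this order, and let $G$ be the indicator function of the tableaux passing through the chain
\begin{equation}\label{eq:chain}
(Q^0,y),\ \dots,\ (Q^n,y)=(x',P^0),\ \dots,\ (x',P^n).
\end{equation}
By Proposition \ref{prop:GT} there is an $F_\epsilon\in H(\zeta\sqcup\xi,\kappa_\epsilon)$ with $F_\epsilon(\cdot,\tau)=B_wG$, where $w$ takes $\bar\tau$ to $\tau$.

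Each argument of a factor $B_k$ in $B_w$ is of one of two kinds. Either it involves $a_i-a_j$ with $i\neq j$, or it comes from row $i$ of $c/b$ and row $i$ of $b/a$, and then it is $\epsilon$ plus a positive integer. The poles of $B_k(u)$ lie in $-1+\Lambda$. So all values of $F_\epsilon$ are regular at $\epsilon=0$.

View $\St(c/a)$ as a subset of $\St(\kappa_\epsilon)$, and let $F$ be the restriction of the limit $F_0$ to this subset. Suppose $\tau\in\St(c/a)$ and $s_k\tau\in\St(\kappa_\epsilon)\setminus\St(c/a)$. Then $\delta_k(\tau)=-1-\epsilon$, so the coefficient of $F_\epsilon(\sigma,s_k\tau)$ in \eqref{eq:H} tends to zero. Hence $F\in H(\zeta\sqcup\xi,c/a)$.

\emph{Step 2: the $\xi$-first restriction.} Let $\xi$ have $M$ boxes and $\zeta$ have $N$ boxes, and let $\tau\in\St(c/a)$. Denote by $\tau'$ and $\tau''$ the orderings induced by $\tau$ on $b/a$ and $c/b$. Write $w=w_1w_2$, where $w_2$ permutes the first $N$ and the last $M$ positions separately, and $w_1$ shuffles the two blocks. The lengths of $w_1$ and $w_2$ add up to that of $w$.

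By \eqref{eq:extend}, $B_{w_2}G$ is supported on the $\zeta$-first tableaux, where it equals $F_Q(\cdot,\tau'')\otimes F_P(\cdot,\tau')$. At least $MN$ adjacent transpositions are needed to turn a $\zeta$-first tableau into a $\xi$-first one. The length of $w_1$ is at most $MN$, with equality only if $\tau$ lists all of $b/a$ first. So the $\xi$-first restriction of $F(\cdot,\tau)$ vanishes unless $\tau$ passes through $b$.

If $\tau$ passes through $b$, every factor of $B_{w_1}$ must contribute its exchange term. Each box of $c/b$ crosses each box of $b/a$ once, and each box of $\xi$ is exchanged with each box of $\zeta$ once. By \eqref{eq:B}, the $\xi$-first restriction of $F$ is therefore $K\,F_P\otimes F_Q$, where
\[
K=\prod_{s\in c/b,\ t\in b/a}\frac{[s-t]}{[s-t+1]}\ \prod_{s\in\xi,\ t\in\zeta}\frac{[s-t+1]}{[s-t]}.
\]
This is finite and non-zero, and $K^{-1}$ is the prefactor in \eqref{eq:main}. By Lemma \ref{lem:union},
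\[
\mathcal R=K^{-1}F(\sigma_{Q'}\sigma_{P'},\tau_d).
\]

\emph{Step 3: evaluation.} We pass from $\bar\tau$ to $\tau_d$ by moving whole blocks. Write $\mathsf A_i,\mathsf B_i,\mathsf C_i,\mathsf D_i$ for the $i$-th rows of $b/a$, $c/b$, $d/a$, $c/d$. Their first contents are $a_i,b_i,a_i,d_i$ respectively. By \eqref{eq:slide} and Lemma \ref{lem:symm}, the function at each stage is a function of the chain of vertices separating the blocks. It is supported on chains of horizontal strips. Interchanging two adjacent blocks changes one vertex of the chain and acts by the matrix $\W$. The spectral parameter is the first content of the left block minus that of the right block.

We start from
\[
\bar\tau=\mathsf B_1\cdots\mathsf B_n\,\mathsf A_1\cdots\mathsf A_n
\]
and the chain \eqref{eq:chain}. Move $\mathsf A_i$ to the left past $\mathsf B_j$ for all $i<j$, which gives $\mathsf B_1\mathsf A_1\cdots\mathsf B_n\mathsf A_n$. Let $X^{i,j}$ denote the vertex reached after the blocks $\mathsf A_1,\dots,\mathsf A_i$ and $\mathsf B_1,\dots,\mathsf B_j$. The crossing $(i,j)$ replaces $X^{i-1,j}$ by $X^{i,j-1}$ and has parameter $b_j-a_i$. This produces the second line of \eqref{eq:main}.

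Next interchange $\mathsf B_i$ and $\mathsf A_i$ for each $i$. The parameter $b_i-a_i$ is the length of $\mathsf A_i$, so the weight is $\M(X^{i-1,i-1},X^{i-1,i},X^{i,i})$. We have now computed $F(\cdot,\tau_0)$, where $\tau_0=\mathsf A_1\mathsf B_1\cdots\mathsf A_n\mathsf B_n$ fills the rows of $c/a$ in order. This function is symmetric on each whole row of $c/a$, so it depends only on the chain $(X^{i,i})$. It vanishes unless this is a chain of horizontal strips, and so does the product of the weights $\M$.

Finally, write the same tableau as $\tau_0=\mathsf C_1\mathsf D_1\cdots\mathsf C_n\mathsf D_n$. Using \eqref{eq:H2}, move $\mathsf D_i$ to the right past $\mathsf C_j$ for all $i<j$. This gives
\[
\tau_d=\mathsf C_1\cdots\mathsf C_n\,\mathsf D_1\cdots\mathsf D_n.
\]
Let $Y^{i,j}$ denote the vertex reached after $\mathsf D_1,\dots,\mathsf D_i$ and $\mathsf C_1,\dots,\mathsf C_j$, so that $Y^{i,i}=X^{i,i}$. The crossing $(i,j)$ replaces $Y^{i,j-1}$ by $Y^{i-1,j}$ and has parameter $d_i-a_j$. This produces the third line of \eqref{eq:main}. Evaluating at $\sigma_{Q'}\sigma_{P'}$ imposes the boundary values of $Y$.
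\end{proof}

\section{Irreducibility}\label{sec:irr}

It remains to show that the corepresentations in Theorem \ref{thm:main} are irreducible. The proof also produces commuting operators that are diagonal in the basis $\{F_P\}$ and separate its elements, which explains the name of the basis.

\begin{thm}\label{thm:irr}
If every column of $\xi=x/y$ has at most $n$ boxes, then $V_\xi$ is irreducible. Otherwise $V_\xi=0$.
\end{thm}

\begin{proof}
The second statement follows from Proposition \ref{prop:GT}. Let $U\neq0$ be a subcorepresentation of $V_\xi$. Let $\zeta$ be one box with generic content $t$, and let $\tilde H=H(\zeta\sqcup\xi,c/a)$. The two restrictions of Lemma \ref{lem:union} have components
\[
\fst_i\colon\tilde H\to H(\xi,c/(a+e_i)),\qquad
\lst_j\colon\tilde H\to H(\xi,(c-e_j)/a).
\]
The passage from $(\lst_j)$ to $(\fst_i)$ is given by pairing with the $L_{ij}(t)$. So if all $\lst_jF$ lie in $U$, then all $\fst_iF$ lie in $U$. The converse follows by counting dimensions. Let $\tilde U\subset\tilde H$ be the space of such $F$.

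Denote the Gelfand--Tsetlin basis of $\tilde H$ by $F_{P,k}$, where $k$ is the entry of the box $\zeta$. To compute $\fst_i$, we start from $\tau_0$ and use \eqref{eq:H2} to move the first box of row $i$ of $c/a$ to the front. This can bring $\zeta$ to the first position of the tableau only if $k\leq i$. For $k=i$, it requires the exchange term in every factor. The map $\lst_j$ is treated in the same way. We obtain
\begin{align*}
\fst_iF_{P,k}&=0\quad(i<k),&
\fst_kF_{P,k}&=C\prod_{s\in P^{k-1}/y}\frac{[t-s+1]}{[t-s]}\;F_P,\\
\lst_jF_{P,k}&=0\quad(j>k),&
\lst_kF_{P,k}&=C'\prod_{s\in x/P^k}\frac{[s-t+1]}{[s-t]}\;F_P,
\end{align*}
with $C,C'\neq0$ independent of $P$ and $t$.

By this triangularity, the span $\tilde H_k$ of the $F_{P,k}$ with fixed $k$ is the intersection of the kernels of $\fst_i$, $i<k$, and $\lst_j$, $j>k$. Put $r_i=\dim U_{c-a-e_i}$. Then $\dim\tilde U=\sum_ir_i$, and these kernel conditions have codimension at most $\sum_{i\neq k}r_i$ in $\tilde U$. So $\dim(\tilde U\cap\tilde H_k)\geq r_k$. Since $\fst_k$ and $\lst_k$ are injective on $\tilde H_k$, both map $\tilde U\cap\tilde H_k$ bijectively onto $U_{c-a-e_k}$.

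Let $D_k(t)$ be the diagonal operator whose eigenvalue on $F_P$ is the quotient of the two products above. After telescoping, this eigenvalue is
\[
\prod_l\frac{[t-y_l+1]\,[P^k_l-t]}{[t-P^{k-1}_l+1]\,[x_l-t]}.
\]
Comparing two generic values $t,t'$, we see that $D_k(t')^{-1}D_k(t)$ preserves each weight space of $U$. The zeros and poles of the eigenvalues determine $P^1,P^2,\dots$ in turn. Hence $U$ is spanned by the $F_P$ with $P$ in some non-empty set $\mathcal S$, and $F_{P,k}\in\tilde U$ for $P\in\mathcal S$.

Let $P\in\mathcal S$, and let $P'$ be a semistandard tableau obtained from $P$ by lowering one entry $k+1$ to $k$. Take $c=a+\wt P+e_k$. Computing as before, the coefficient of $F_{P'}$ in $\fst_{k+1}F_{P,k}$ is a product of non-zero exchange terms and the weight
\[
\W\bigl((t,P^{k-1}),\,(t+1,P^k),\,(t+1,P'^{\,k}),\,(t+1,P^{k-1})\,\big|\,a_k-a_{k+1}\bigr).
\]
This weight is non-zero by Lemma \ref{lem:one}. Indeed, if $j$ is the row of the changed box, then $[P'^{\,k}_j-P^{k-1}_l]\neq0$ for all $l$, because $P'^{\,k}/P^{k-1}$ is a horizontal strip with a box in row $j$. Thus $P'\in\mathcal S$.

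So $\mathcal S$ is closed under lowering entries. It therefore contains the minimal tableau, whose columns read $1,2,3,\dots$ from the top. This is the only tableau of its weight $\omega$, so $U$ contains the whole weight space $(V_\xi)_\omega$.

The space $H(\xi,\kappa)$ does not depend on the numbering of the rows of $\kappa$. So the same argument applies to the Gelfand--Tsetlin basis for the reversed numbering. For that basis, the maximal tableau spans $(V_\xi)_\omega$, and hence belongs to $U$. Every semistandard tableau is obtained from the maximal one by lowering entries one at a time. Therefore $U=V_\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} V.~V. Bazhanov and S.~M. Sergeev, \emph{Elliptic gamma-function and multi-spin solutions of the Yang--Baxter equation}, arXiv:1106.5874.

\bibitem{BM} G.~Bosnjak and V.~V. Mangazeev, \emph{Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$}, arXiv:1607.07968.

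\bibitem{BR} T.~M. Botta and R.~Rim\'anyi, \emph{Bow varieties: stable envelopes and their 3d mirror symmetry}, arXiv:2308.07300.

\bibitem{Che} I.~V. Cherednik, \emph{A new interpretation of Gelfand--Tzetlin bases}, Duke Math. J. \textbf{54} (1987), 563--577.

\bibitem{DJKMO} E.~Date, M.~Jimbo, A.~Kuniba, T.~Miwa and M.~Okado, \emph{Exactly solvable SOS models II}, Adv. Stud. Pure Math. \textbf{16} (1988), 17--122.

\bibitem{EV} P.~Etingof and A.~Varchenko, \emph{Solutions of the quantum dynamical Yang--Baxter equation and dynamical quantum groups}, Comm. Math. Phys. \textbf{196} (1998), 591--640.

\bibitem{Fel} G.~Felder, \emph{Conformal field theory and integrable systems associated to elliptic curves}, arXiv:hep-th/9407154.

\bibitem{FT} I.~B. Frenkel and V.~G. Turaev, \emph{Elliptic solutions of the Yang--Baxter equation and modular hypergeometric functions}, The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 171--204.

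\bibitem{Har} J.~T. Hartwig, \emph{The elliptic $GL(n)$ dynamical quantum group as an $\h$-Hopf algebroid}, arXiv:0803.3815.

\bibitem{IN} M.~Ito and M.~Noumi, \emph{Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation}, SIGMA \textbf{14} (2018), 077.

\bibitem{JKMO} M.~Jimbo, A.~Kuniba, T.~Miwa and M.~Okado, \emph{The $A_n^{(1)}$ face models}, Comm. Math. Phys. \textbf{119} (1988), 543--565.

\bibitem{KN} Y.~Kajihara and M.~Noumi, \emph{Multiple elliptic hypergeometric series: an approach from the Cauchy determinant}, Indag. Math. \textbf{14} (2003), 395--421.

\bibitem{KvN} E.~Koelink and Y.~van Norden, \emph{Pairings and actions for dynamical quantum groups}, arXiv:math/0412205.

\bibitem{KM} H.~Konno and K.~Motegi, \emph{Gelfand--Tsetlin bases for elliptic quantum groups}, arXiv:2408.09712.

\bibitem{Kun} A.~Kuniba, \emph{Remarks on $A_n^{(1)}$ face weights}, arXiv:1711.02984.

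\bibitem{NT} M.~Nazarov and V.~Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. \textbf{496} (1998), 181--212.

\bibitem{RW} R.~Rim\'anyi and A.~Weber, \emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J. Topol. \textbf{13} (2020), 1139--1182.

\bibitem{R04} H.~Rosengren, \emph{Duality and self-duality for dynamical quantum groups}, arXiv:math/0107225.

\bibitem{R07} H.~Rosengren, \emph{An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)}, Ramanujan J. \textbf{13} (2007), 131--166.

\bibitem{R11} H.~Rosengren, \emph{Felder's elliptic quantum group and elliptic hypergeometric series on the root system $A_n$}, arXiv:1003.3730.

\bibitem{RS} H.~Rosengren and M.~J. Schlosser, \emph{Multidimensional matrix inversions and elliptic hypergeometric series on root systems}, SIGMA \textbf{16} (2020), 088.

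\end{thebibliography}
\end{document}
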